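\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\p{\partial}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cG{{\mathcal G}}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\ep{\varepsilon}

\begin{document}

\title{On the Cauchy problem for $\p_t+A(t,x)\p_x$\\ with uniformly diagonalizable $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A first order system can be well-posed in $L^2$ only if its symbol is uniformly diagonalizable with real eigenvalues. In two space variables the converse is known to fail. We prove the converse for systems of any size in one space variable with real analytic coefficients. When the coefficients are $C^{\ell,\alpha}$ in $t$ and Gevrey in $x$, the same condition gives well-posedness in the Gevrey classes of order $s\leq 1+\ell+\alpha$, and this bound is sharp. Uniformly diagonalizable quasilinear systems have unique local solutions in every Gevrey class.
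\end{abstract}

\section{Introduction}

This paper deals with $m\times m$ systems in two independent variables
\[
L=\p_t+A(t,x)\p_x,\qquad (t,x)\in\Sigma_T=[0,T]\times\R,
\]
and with the Cauchy problem
\begin{equation}
\label{CP}
Lu=B(t,x)u+f,\qquad u(0,x)=u^0(x).
\end{equation}
Let $\cH_K$ be the set of complex matrices $RDR^{-1}$ with $D$ real diagonal and $|R|\,|R^{-1}|\leq K$. We call $A$ \emph{uniformly diagonalizable} if it takes its values in some $\cH_K$. Equivalently, $A$ has a \emph{symmetrizer}: a Hermitian $S(t,x)$, of no regularity, such that $C^{-1}\leq S\leq C$ and $SA$ is Hermitian. This says that the systems with frozen coefficients are uniformly well-posed in $L^2$.

In any space dimension, the corresponding condition on the symbol is necessary for $L^2$ well-posedness (\cite{St}, \cite{IP}). It is sufficient if the symmetrizer is Lipschitz continuous (\cite{Fr}, \cite{Me}), but not in general. In two space variables M\'etivier \cite[Section 3]{Me} gave a uniformly diagonalizable $3\times3$ system which is ill-posed in $C^\infty$, and its coefficients may be taken affine in $x$.

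In one space variable there are counterexamples with $C^\infty$ coefficients (see \cite{Ta}, \cite{CM}), while for analytic coefficients two positive results are known. D'Ancona and Spagnolo \cite{DS} proved that a uniformly diagonalizable analytic $A(t)$, independent of $x$, has a smooth symmetrizer. For $m=2$, Nishitani \cite{Ni} characterized the analytic $A(t,x)$ for which \eqref{CP} is $C^\infty$ well-posed for every $B$, and these include the uniformly diagonalizable ones. For general $m$ and $A(t,x)$, the best result known to us is well-posedness in the Gevrey classes of order $s\leq 2$ (\cite{Ka2} for $s<2$, and \cite{CNR}), however smooth $A$ is.

We settle the question for all $m$. It is convenient to allow globally subanalytic coefficients (see Section \ref{sec:char}). The main example is a matrix which is real analytic near $[0,T]\times[-X,X]$, extended by $A(t,x)=A(t,\pm X)$ for $\pm x\geq X$.

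\begin{theorem}
\label{thm:L2}
Let $A$ be bounded, Lipschitz continuous and globally subanalytic on $\Sigma_T$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ is uniformly diagonalizable.
\item[\rm(ii)] There is $C$ such that, with $p=2$, for $u\in C_0^\infty(\Sigma_T)$ and $0\leq t\leq T$,
\begin{equation}
\label{Lp}
\|u(t)\|_{L^p}\leq C\|u(0)\|_{L^p}+C\int_0^t\|Lu(t')\|_{L^p}\,dt'.
\end{equation}
\item[\rm(iii)] For all $1\leq p<\infty$, $B\in L^\infty(\Sigma_T)$, $u^0\in L^p$ and $f\in L^1(0,T;L^p)$, the problem \eqref{CP} has a unique solution $u\in C([0,T];L^p)$, and \eqref{Lp} holds.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:smooth}
Let $A$ be bounded, real analytic near $\Sigma_T$ and uniformly diagonalizable on compact subsets of $\Sigma_T$. Then \eqref{CP} is $C^\infty$ well-posed for every $B\in C^\infty(\Sigma_T)$, with no loss of derivatives.
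\end{corollary}

\begin{remark}\rm
A continuous symmetrizer need not exist. Put
\begin{equation}
\label{JA}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A_0=\begin{pmatrix}0&2\\1&0\end{pmatrix}.
\end{equation}
In polar coordinates $(t+xJ)A_0(t-xJ)=(t^2+x^2)e^{\vartheta J}A_0e^{-\vartheta J}$, so this matrix is uniformly diagonalizable. If a symmetrizer were continuous at the origin, its value there would symmetrize the mean of $e^{\vartheta J}A_0e^{-\vartheta J}$. This mean is $-J/2$, which has no real eigenvalue.
\end{remark}

Our estimates are uniform in families of coefficients, and so they apply to non-analytic $A$ as well. Let $\cG^s(\R)$, resp.\ $\cG^s_T$, be the space of continuous functions on $\R$, resp.\ $\Sigma_T$, such that $|\p_x^nu|\leq C^{n+1}n!^s$ for some $C$ and all $n\geq0$. Throughout, $\kappa=\ell+\alpha$ with $\ell\geq0$ an integer and $0<\alpha\leq1$.

\begin{theorem}
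\label{thm:G}
Let $A$ be uniformly diagonalizable, with $A(\cdot,x)$ bounded in $C^{\ell,\alpha}([0,T])$ uniformly in $x$. Let $A,B,f\in\cG^s_T$ and $u^0\in\cG^s(\R)$. If $1<s<1+\kappa$, then \eqref{CP} has a unique solution in $\cG^s_T$. If $s=1+\kappa$, it has a unique solution in $\cG^s_{T'}$ for some $T'>0$.
\end{theorem}

Proposition \ref{pro:G} gives a quantitative version. If $A$ is smooth in $t$ with bounded derivatives, every $s>1$ is allowed. For $2\times2$ systems with coefficients depending only on $t$, the relation between regularity and Gevrey order was studied by Tarama \cite{Ta}; see also \cite{CN1}, \cite{CM}. We check in the Appendix that $1+\kappa$ cannot be increased.

For nonlinear hyperbolic systems with characteristics of multiplicity $r\geq2$, the general theory \cite{Ka1} stops at $s=r/(r-1)\leq2$. In our setting no upper bound is needed.

\begin{theorem}
\label{thm:QL}
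Let $s>1$ and let $\Omega\subset\R^m$ be open. Let $A:\Omega\to\cH_K$ and $F:\Omega\to\R^m$ be real and of Gevrey class $s$. If $u^0\in\cG^s(\R)$ takes its values in a compact subset of $\Omega$, then for some $T>0$ the problem
\[
\p_tu+A(u)\p_xu=F(u),\qquad u(0,x)=u^0(x)
\]
has a unique solution $u\in\cG^s_T$ with values in a compact subset of $\Omega$.
\end{theorem}

To describe the method, suppose first that $A=A(t)$. Merge the eigenvalues whose distance is less than $\delta$, and diagonalize the resulting matrix by $R_\delta(t)$. At frequency $\xi$ a solution then grows at most like
\[
e^{C\Lambda+C\delta|\xi|t},\qquad \Lambda=\int_0^t|R_\delta'(t')|\,dt'.
\]
As in \cite{CJS} one expects $\Lambda\leq C\delta^{-1/\kappa}$, which leads to $s\leq1+\kappa$. Colombini and Nishitani \cite{CN} showed that a weight of this kind can be used for the $x$-dependent operator $D_t^2-D_xb(t)a(x)D_x$. Their point is to measure its variation in $x$ with the metric $(a(x)+\delta^2)^{-1}dx^2$, whose unit length reflects the regularized distance between the characteristic roots. We take this idea from \cite{CN}. For a system there is one metric $\gamma_i^{-2}dx^2$ for each gap $\gamma_i$ between consecutive eigenvalues, and it controls the spectral projection onto the eigenvalues below that gap.

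We measure $\Lambda$ along characteristics. For subanalytic $A$ it is bounded on each of them, by a Rolle type argument as in \cite{Kh}. This is not enough, because a wave can change its characteristic family and return many times to a thin region where it is amplified. The new step is Lemma \ref{lem:return}: to return quickly to a given curve, a wave must jump over some gap $\gamma_i$ at a point which is very close to the curve in the metric $\gamma_i^{-2}dx^2$. The corresponding projection is almost constant there, so these jumps have small total amplitude. Finally, in the spirit of \cite{Yo}, we replace a finitely smooth $A$ by polynomials on small squares.

\section{Gaps, projections and symmetrizers}

In this section $C$ depends only on $m$ and $K$. The set $\cH_K$ is closed, semialgebraic, and invariant under $A\mapsto-A^*$. For $A\in\cH_K$ let $\lambda_1\leq\dots\leq\lambda_m$ be the eigenvalues and $\gamma_i=\lambda_{i+1}-\lambda_i$. If $i$ eigenvalues of a matrix $Z$, counted with multiplicity, have real parts strictly smaller than the others, $P_i(Z)$ denotes the spectral projection for these $i$ eigenvalues. It is a semialgebraic function of $Z$. For $A\in\cH_K$ we have $|P_i(A)|\leq K$ and
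\begin{equation}
\label{spec}
A=\lambda_mI-\sum_{\gamma_i>0}\gamma_iP_i(A).
\end{equation}

\begin{lemma}
\label{lem:pert}
Let $A\in\cH_K$ and $c_0=2mK$.
\begin{enumerate}
\item[\rm(i)] If $Z\in\cH_K$, then $|\lambda_j(Z)-\lambda_j(A)|\leq c_0|Z-A|$.
\item[\rm(ii)] In the ball $|Z-A|<\gamma_i(A)/(4K)$ the function $P_i$ is defined and holomorphic, with $|P_i|\leq C$ and $|dP_i|\leq C/\gamma_i(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is the Bauer--Fike argument. We have $|(\zeta-A)^{-1}|\leq K/\min_j|\zeta-\lambda_j(A)|$. So for $0\leq\tau\leq1$ the spectrum of $A+\tau(Z-A)$ lies in the union of the closed discs of radius $K|Z-A|$ about the $\lambda_j(A)$. Each component of this union contains equally many eigenvalues of $A$ and of $Z$, which gives (i).

For (ii), $P_i(Z)$ is the Cauchy integral of $(\zeta-Z)^{-1}$ over the boundary of the union of the discs of radius $\gamma_i(A)/2$ about $\lambda_1(A),\dots,\lambda_i(A)$. This contour has length at most $\pi m\gamma_i(A)$, and on it $|(\zeta-Z)^{-1}|\leq4K/\gamma_i(A)$. Both bounds follow.
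\end{proof}

Next we close the gaps of size $O(\delta)$. We need to do this for all matrices near $\cH_K$.

\begin{lemma}
\label{lem:trunc}
For $\delta>0$ there are matrix functions $\Theta_\delta$ and $S_\delta$ on $\{Z:{\rm dist}(Z,\cH_K)<\delta\}$, locally Lipschitz with constants $C$ and $C/\delta$ respectively, such that $S_\delta$ and $S_\delta\Theta_\delta$ are Hermitian and
\[
|\Theta_\delta(Z)-Z|\leq C\delta,\qquad C^{-1}\leq S_\delta\leq C.
\]
In particular $\Theta_\delta(Z)\in\cH_{K'}$ with $K'=K'(m,K)$. The map $(\delta,Z)\mapsto\Theta_\delta(Z)$ is semialgebraic.
\end{lemma}
\begin{proof}
Extend $\lambda_j$ by McShane's formula
\[
\tilde\lambda_j(Z)=\inf_{A\in\cH_K}\big(\lambda_j(A)+c_0|Z-A|\big).
\]
These functions are semialgebraic, $c_0$-Lipschitz and nondecreasing in $j$. Put $\tilde\gamma_i=\tilde\lambda_{i+1}-\tilde\lambda_i$ and $\sigma=4c_0\delta$.

Let $A\in\cH_K$ and $|Z-A|<\delta$, so that $|\tilde\gamma_i(Z)-\gamma_i(A)|\leq\sigma/2$. If $\tilde\gamma_i(Z)\geq\sigma$, then $\gamma_i(A)\geq\tilde\gamma_i(Z)/2\geq4K\delta$. By Lemma \ref{lem:pert}, $P_i$ is then defined near the segment $[A,Z]$, with $|P_i|\leq C$ and $|dP_i|\leq C/\tilde\gamma_i(Z)$. Therefore
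\[
\Theta_\delta=\tilde\lambda_mI-\sum_i(\tilde\gamma_i-2\sigma)_+P_i
\]
is well defined, semialgebraic and locally $C$-Lipschitz. Comparing with \eqref{spec} term by term gives $|\Theta_\delta(Z)-A|\leq C\delta$.

Let $\chi_i=\min\{1,(\tilde\gamma_i/\sigma-1)_+\}$ and
\[
\Phi_i(S)=(1-\chi_i)S+\chi_i\big(P_i^*SP_i+(I-P_i)^*S(I-P_i)\big).
\]
Put $S_\delta=\Phi_1\cdots\Phi_{m-1}(I)$. This is bounded and locally $C/\delta$-Lipschitz. Since $|P_iv|^2+|v-P_iv|^2\geq|v|^2/2$, we have $S_\delta\geq2^{1-m}$. The $P_i(Z)$ commute, hence so do the $\Phi_i$. If $\tilde\gamma_i\geq2\sigma$, then $\chi_i=1$ and $S_\delta=\Phi_i(S')$ with $S'$ Hermitian, so $S_\delta P_i=P_i^*S'P_i$ is Hermitian. Thus $S_\delta\Theta_\delta$ is Hermitian.
\end{proof}

\section{Broken characteristics}
\label{sec:char}

We say \emph{definable} for globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. Semialgebraic functions are definable, and so are restrictions of analytic functions to compact boxes. The class is stable under composition, differentiation and first order definitions. A function has \emph{constant sign} if it is everywhere positive, everywhere negative, or identically zero. We use three standard facts (\cite[Chapters 3, 6, 7]{vdD}, \cite{DM}).
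\begin{enumerate}
\item[(D1)] From a definable family of nonempty sets one can select elements by a definable function.
\item[(D2)] The interval of definition of a definable function of one variable splits into finitely many points and open intervals on which the function is $C^1$, monotone and of constant sign.
\item[(D3)] Let finitely many definable subsets of, and functions on, a rectangle $Q=[0,1]\times[-M,M]$ be given. Then $[0,1]$ splits into finitely many points and open intervals $I$ with the following property. Over $I$ there are definable $C^1$ functions $-M=\phi_1<\dots<\phi_q=M$ whose graphs, and the open bands between consecutive graphs, are each contained in or disjoint from every given set. The given functions are $C^1$ on each of these graphs and bands, which are called \emph{cells}.
\end{enumerate}
If the data in (D2) or (D3) depend definably on parameters, the decomposition can be chosen to depend definably on them, with a bounded number of pieces.

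Fix $M\geq1$ and a definable family $\cF$ of continuous maps $A:Q\to\cH_K$ with
\begin{equation}
\label{fam}
|A|\leq M,\qquad |A(t,x)-A(t,x')|\leq M|x-x'|.
\end{equation}
A constant is called \emph{uniform} if it is independent of $A\in\cF$. We write $z=(t,x)$ and $\lambda_j(z)=\lambda_j(A(z))$. By (D1) choose $R(z)$, definable in $z$ and in the parameters of $\cF$, such that
\[
A=R\,{\rm diag}(\lambda_1,\dots,\lambda_m)R^{-1},\qquad |R|=1,\quad |R^{-1}|\leq K.
\]
We do not require $R$ to be continuous. Let $I_i$ be the projection onto the first $i$ coordinates and $P_i(z)=R(z)I_iR(z)^{-1}$. This equals $P_i(A(z))$ when $\gamma_i(z)>0$. We have
\begin{equation}
\label{metric}
\gamma_i(t,x)\,|P_i(t,x')-P_i(t,x)|\leq C(m,K)M|x'-x|.
\end{equation}
Indeed, this follows from Lemma \ref{lem:pert} (ii) if $M|x'-x|<\gamma_i(t,x)/(4K)$, and from $|P_i|\leq K$ otherwise.

A \emph{$j$-characteristic} is a curve $z(t)=(t,x(t))$ in $Q$ with $x'=\lambda_j(t,x)$. The function $\lambda_j$ is continuous, and $c_0M$-Lipschitz in $x$, so uniqueness holds for this equation.

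\begin{lemma}
\label{lem:var}
There is a uniform $\nu$ with the following property. Let $G$ be $R$ or one of the $P_i$, let $z(t)$ be a characteristic, and let $[a_r,b_r]$ be intervals with disjoint interiors. If all the values $G(z(a_r))$, $G(z(b_r))$ lie in a set of diameter at most $\theta$, then
\[
\sum_r|G(z(b_r))-G(z(a_r))|\leq\nu\theta.
\]
\end{lemma}
\begin{proof}
Let $z(t)$ be a $j$-characteristic, and let $g$ be the real or imaginary part of an entry of $G$. Using (D3) twice and then (D2), we get a decomposition with a uniform number of cells such that:
\begin{itemize}
\item on each band, $g$ is $C^1$ and $\p_tg+\lambda_j\p_xg$ has constant sign;
\item on each graph, $g(t,\phi(t))$ is monotone and $\lambda_j(t,\phi(t))-\phi'(t)$ has constant sign.
\end{itemize}
If the last sign is zero, the graph is a $j$-characteristic, and $z(t)$ either follows it or misses it. Otherwise the derivative of $x(t)-\phi(t)$ has the same strict sign at all its zeros, so there is at most one zero.

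Hence the domain of $z(t)$ splits into a uniform number $\nu'$ of intervals and points on which $g(z(t))$ is monotone. Truncate $g$ to an interval of length $\theta$ containing the values in question. The truncated function is monotone on the same pieces, so its total variation is at most $2\nu'\theta$. Now sum over the entries of $G$.
\end{proof}

\begin{definition}\rm
\label{dfn:refl}
Let $0<\eta\leq1/(2c_0M)$. A $C^1$ function $\phi:I\to[-M,M]$ is \emph{$\eta$-regular} if the interval $I$ has length at most $\eta$ and, with
\[
\mu_j(t)=\lambda_j(t,\phi(t))-\phi'(t),\qquad g_i(t)=\gamma_i(t,\phi(t)),
\]
all $\mu_j$, $g_i$ and $g_i-g_{i'}$ have constant sign and all $g_i$ are monotone. A change of index between $j$ and $k$ at $(t,x)$ is a \emph{reflection} at $\phi$ if, for some $i$ with $\min(j,k)\leq i<\max(j,k)$,
\begin{equation}
\label{zone}
g_i(t)>0,\qquad |x-\phi(t)|\leq2m\eta\,g_i(t).
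\end{equation}
A \emph{broken characteristic} is a continuous curve $x=x(t)$ made of finitely many characteristic arcs, each labelled by its index.
\end{definition}

\begin{lemma}
\label{lem:return}
Let $\phi$ be $\eta$-regular on $I$. Let $x(t)$ be a broken characteristic over a subinterval of $I$ with no reflection at $\phi$. Then the zero set of $y(t)=x(t)-\phi(t)$ is connected. In particular ${\rm sgn}\,y(t)\in\{-1,0,1\}$ changes at most twice.
\end{lemma}
\begin{proof}
Suppose that $y$ vanishes at both ends of an interval $I'$ and that $d=\max_{I'}|y|>0$. Since $|I'|\leq\eta$, there are times $t_+,t_-\in I'$, different from the break times, with $y'(t_+)\geq d/\eta$ and $y'(t_-)\leq-d/\eta$. Let $j$ and $k$ be the indices at $t_+$ and $t_-$. Over $I'$, on an arc of index $j'$, we have $|y'-\mu_{j'}|\leq c_0Md\leq d/(2\eta)$. Therefore
\[
\mu_j(t_+)\geq \frac{d}{2\eta},\qquad \mu_k(t_-)\leq-\frac{d}{2\eta}.
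\]
The signs are constant, so $\mu_k<0<\mu_j$ on all of $I$. Hence $k<j$ and
\[
\sum_{k\leq i<j}g_i=\mu_j-\mu_k\geq \frac{d}{2\eta}\qquad\text{at both $t_+$ and $t_-$}.
\]
One term $g_i$ of this sum is the largest throughout $I$. It is at least $d/(2m\eta)$ at $t_\pm$, and by monotonicity also between these times. So \eqref{zone} holds along the curve between $t_+$ and $t_-$. The index is $>i$ at $t_+$ and $\leq i$ at $t_-$. Thus one of the breaks in between is a reflection, a contradiction.
\end{proof}

\section{A priori estimates}

Let $\Delta=\{(t,x)\in Q:|x|\leq M(1-t)\}$, and let $\|u(t)\|_\Delta$ be the maximum of $|u|$ on the section of $\Delta$ at time $t$. Characteristics issued backward from points of $\Delta$ stay in $\Delta$. The main estimate of the paper is the following.

\begin{proposition}
\label{pro:cone}
There is a uniform $C$ such that for $A\in\cF$, $u\in C^1(\Delta)$ and $0\leq t_0\leq t_1\leq1$,
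\begin{equation}
\label{cone}
\|u(t_1)\|_\Delta\leq C\|u(t_0)\|_\Delta+C\int_{t_0}^{t_1}\|Lu(t)\|_\Delta\,dt.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: cells and constants.} Define $e_{jk}$ by
\[
R(z)^{-1}R(z')=I+\big(e_{jk}(z,z')\big).
\]
Then
\begin{align}
\label{e1}
|e_{jk}(z,z')|&\leq K|R(z)-R(z')|,\\
\label{e2}
|e_{jk}(z,z')|&\leq K|P_i(z)-P_i(z')|\quad\text{if }\min(j,k)\leq i<\max(j,k).
\end{align}
The second bound holds because the $(j,k)$ entry of $R(z)^{-1}(P_i(z)-P_i(z'))R(z')$ is $\pm e_{jk}$ for such $i$.

Put $\theta=1/(2mK\nu)$. Split the unit ball of matrices into finitely many semialgebraic sets of diameter at most $\theta$, and apply (D3) to their preimages under $R$. Then $R$ has oscillation at most $\theta$ on each cell. Over each time interval there are at most $q$ graphs, with $q$ uniform. Put
\[
C_1=2\sum_{l=0}^{2q}(4mK\nu)^l.
\]

Let $\eta>0$ be a small uniform constant, to be fixed in \eqref{T3}. By (D2), subdivide the time intervals so that on each new open interval every $\phi$ of the decomposition is $\eta$-regular and every $P_i(t,\phi(t))$ has oscillation at most $\eta$. The number of intervals is uniformly bounded, and $q$ and $C_1$ are unchanged. It suffices to prove \eqref{cone} when $[t_0,t_1]$ lies in one of these open intervals. The general case then follows by continuity and a bounded number of iterations.

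\emph{Step 2: discretization.} Fix $A$, $u$, $t_0$, $t_1$, and divide $[t_0,t_1]$ into equal steps of length $h$. A \emph{state} is a pair $(z,j)$, where $z\in\Delta$ lies over a grid time and $1\leq j\leq m$. Put
\[
v(z,j)=|(R(z)^{-1}u(z))_j|.
\]
Given a state $(z,j)$, let $z_0=z,z_1,z_2,\dots$ be the points of the backward $j$-characteristic from $z$ at the successive grid times down to $t_0$. As $h\to0$, uniformly in the state and in $r$,
\[
u(z_{r-1})=u(z_r)+h(\p_tu+\lambda_j\p_xu)(z_{r-1})+o(h).
\]
Multiply by the $j$-th row of $R(z_{r-1})^{-1}$, which is a left eigenvector of $A(z_{r-1})$. This gives
\[
v(z_{r-1},j)\leq v(z_r,j)+\sum_k|e_{jk}(z_{r-1},z_r)|\,v(z_r,k)+Kh|Lu(z_{r-1})|+o(h).
\]
Summing over $r$ we obtain $v\leq E+\cT v$, where
\begin{gather*}
E=K\|u(t_0)\|_\Delta+K\int_{t_0}^{t_1}\|Lu(t)\|_\Delta\,dt+o(1),\\
(\cT v)(z,j)=\sum_{r\geq1}\sum_k|e_{jk}(z_{r-1},z_r)|\,v(z_r,k).
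\end{gather*}
The operator $\cT$ acts on bounded functions of the state, with the supremum norm. It preserves positivity, and it is nilpotent because it refers only to earlier times. Hence $v\leq E\,\|(1-\cT)^{-1}\|$. Since $|u(z)|\leq\sqrt m\max_jv(z,j)$, it remains to show that $\|(1-\cT)^{-1}\|\leq2C_1$ for small $h$.

\emph{Step 3: three kinds of moves.} Regard each term of $\cT$ as a move from $(z,j)$ to $(z_r,k)$. It is of type 3 if the change from $j$ to $k$ at $z_r$ is a reflection at one of the graphs $\phi$. Otherwise it is of type 1 if $z_0,\dots,z_r$ all lie in one cell, and of type 2 if they do not. Write $\cT=\cT_1+\cT_2+\cT_3$ accordingly. By \eqref{e1} and Lemma \ref{lem:var},
\begin{equation}
\label{T12}
\|\cT_1\|\leq mK\nu\theta=1/2,\qquad \|\cT_2\|\leq2mK\nu.
\end{equation}

To estimate $\cT_3$, fix $\phi$ and $i$ with $g_i>0$. Then $g_i$ has a positive minimum on $[t_0,t_1]$. So for $h$ small, whenever $z_r$ satisfies \eqref{zone}, both $z_r$ and $z_{r-1}$ satisfy $|x-\phi(t)|\leq4m\eta g_i(t)$. By \eqref{metric} and the bound on the oscillation of $P_i(t,\phi(t))$, the values of $P_i$ at all such points lie in a set of diameter $C_2\eta$, where $C_2=C_2(m,K,M)$. We apply \eqref{e2} and Lemma \ref{lem:var}, and sum over $k$, $i$ and $\phi$. This gives
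\begin{equation}
\label{T3}
\|\cT_3\|\leq qm^2K\nu C_2\eta\leq\frac1{2C_1},
\end{equation}
where the last inequality is our choice of $\eta$.

\emph{Step 4: summation.} A chain of moves of types 1 and 2 traces a broken characteristic without reflections. The cell containing $(t,x)$ is determined by the signs of the numbers $x-\phi(t)$, and during a move of type 2 one of these signs changes. By Lemma \ref{lem:return}, the chain contains at most $2q$ moves of type 2. So, with $G_1=(1-\cT_1)^{-1}$,
\[
G:=(1-\cT_1-\cT_2)^{-1}=\sum_{l=0}^{2q}(G_1\cT_2)^lG_1,
\]
and $\|G\|\leq C_1$ by \eqref{T12}. Finally $(1-\cT)^{-1}=(1-G\cT_3)^{-1}G$ has norm at most $2C_1$ by \eqref{T3}.
\end{proof}

We return to the strip, and from now on $\|\cdot\|$ is the norm of $L^\infty(\R)$. Call $A$ a \emph{Friedrichs matrix} if it is bounded and Lipschitz on $\Sigma_T$ and has a Lipschitz symmetrizer. We recall the classical theory for such $A$ (\cite{Fr}). For bounded $B$ and locally square integrable data, \eqref{CP} has a unique solution in $C([0,T];L^2_{\rm loc})$. It depends continuously on the data and propagates with speed at most $\sup|A|$. If $B=0$ and the data are in $C_0^\infty$, it lies in $C([0,T];H^1)\cap C^1([0,T];L^2)$. The constants in these statements involve the symmetrizer, so we use them only qualitatively.

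\begin{lemma}
\label{lem:weak}
Let $A$ be a Friedrichs matrix. Assume that for $u\in C^1_0(\Sigma_T)$ and $0\leq\tau\leq t\leq T$,
\begin{equation}
\label{sup}
\|u(t)\|\leq C_0e^{\omega(t-\tau)}\|u(\tau)\|+C_0\int_\tau^te^{\omega(t-t')}\|Lu(t')\|\,dt'.
\end{equation}
\begin{enumerate}
\item[\rm(i)] Solutions with bounded data satisfy \eqref{sup}. For bounded $B$ the same holds for $L-B$, with $\omega+C_0\sup|B|$ in place of $\omega$.
\item[\rm(ii)] If $B=0$ and $u^0,f,\p_xu^0,\p_xf$ are bounded, then so is $\p_xu$. For every $\ep\geq0$, \eqref{sup} then holds for the norm $\|u\|+\ep\|\p_xu\|$, with $\omega+C_0\sup|\p_xA|$ in place of $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
For data in $C_0^\infty$ apply \eqref{sup} to $J_\sigma u$, where $J_\sigma$ is a mollifier in $x$ at scale $\sigma$. Since $\|[A,J_\sigma]\p_xu\|\leq C\sigma^{1/2}\|\p_xu\|_{L^2}$, we may let $\sigma\to0$. Bounded data are reached by cutting off and mollifying. The term $Bu$ is treated by iteration and Gronwall's lemma.

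For (ii), let $w$ solve $Lw+(\p_xA)w=\p_xf$ with $w(0)=\p_xu^0$. The function $\tilde u=u^0+\int_0^t(f-Aw)\,dt'$ satisfies $\p_x\tilde u=w$. Hence $L\tilde u=f$ and $\tilde u=u$. Now apply (i) to $u$ and to $w$.
\end{proof}

The next proposition plays the role of the bound $\Lambda\leq C\delta^{-1/\kappa}$.

\begin{proposition}
\label{pro:approx}
Let $A:\Sigma_T\to\cH_K$. Assume that $A$, $\p_xA$, $\p_x^{\ell+1}A$ and the $\alpha$-H\"older seminorm in $t$ of $\p_t^\ell A$ are bounded by $M_0$. There is $C_*=C_*(m,K,\kappa,M_0)$, independent of $T$, with the following property. For every integer $N\geq1$ there is a Friedrichs matrix $A_N$ such that
\[
|A_N-A|\leq C_*N^{-\kappa},\qquad |\p_xA_N|\leq C_*,
\]
and $L_N=\p_t+A_N\p_x$ satisfies \eqref{sup} with $C_0=C_*$ and $\omega=C_*N$.
\end{proposition}
\begin{proof}
Let $h=T/\lceil NT\rceil\leq1/N$. On each interval of the grid $h{\mathbb Z}$, consider Lagrange interpolation at $\ell+2$ equidistant nodes, end points included. Denote it by ${\mathcal I}_t$ or ${\mathcal I}_x$ according to the variable. These operators are bounded in the supremum norm independently of $h$, and they reproduce polynomials of degree $\ell+1$. Hence $Z={\mathcal I}_t{\mathcal I}_xA$ is Lipschitz on $\Sigma_T$, and by Taylor's formula
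\[
|Z-A|<\delta:=CN^{-\kappa},\qquad |\p_xZ|\leq C.
\]
Put $A_N=\Theta_\delta(Z)$. By Lemma \ref{lem:trunc} this is a Friedrichs matrix with values in $\cH_{K'}$ and $|A_N-A|\leq C'N^{-\kappa}$. Moreover $|A_N|\leq M$ and $|\p_xA_N|\leq M$ for some $M=M(m,K,\kappa,M_0)\geq1$.

For a grid time $t_0<T$ and $x_0\in\R$, consider $A_N(t_0+ht,x_0+hx)$ on $Q$. It has the form $\Theta_\delta(\tilde Z)$, where $\tilde Z$ is a polynomial of degree at most $\ell+1$ in each variable on each of at most $2M+2$ rectangles. The maps of this form make up a semialgebraic family, whose parameters are $\delta$, the division points and the coefficients. Let $\cF$ be the semialgebraic subfamily of those which are continuous and satisfy \eqref{fam}. It depends only on $m,K,\ell,M$, and it contains our rescaled matrices.

By Proposition \ref{pro:cone} and scaling, \eqref{sup} holds with $\omega=0$ and a uniform constant whenever $\tau$ and $t$ lie in one grid interval. A general interval $[\tau,t]$ is covered by at most $3+N(t-\tau)$ grid intervals. Iterating the estimate ends the proof.
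\end{proof}

\section{Proof of Theorem \ref{thm:L2}}

Clearly (iii) implies (ii). By the theorem of Strang and Ivrii--Petkov (see \cite[Proposition 1.3]{Me}), for continuous $A$ the estimate (ii) gives a symmetrizer on the open strip. Since $\cH_K$ is closed, (ii) implies (i).

Assume (i). For $0<\delta\leq1$ put $A^\delta=\Theta_\delta(A)$ and $L^\delta=\p_t+A^\delta\p_x$. Each $A^\delta$ is a Friedrichs matrix with values in $\cH_{K'}$, and $|A^\delta-A|\leq C\delta$, $|\p_xA^\delta|\leq C$. The maps $A^\delta(Tt,x_0+Tx)$, with parameters $\delta$ and $x_0$, form a definable family which satisfies \eqref{fam} for some $M$. By Proposition \ref{pro:cone} and Lemma \ref{lem:weak}, the propagator $U_\delta(t,\tau)$ of $L^\delta$ is bounded in $L^\infty$, uniformly in $\delta$ and $\tau\leq t$.

Its adjoint is the backward propagator of $\p_t+(A^\delta)^*\p_x+\p_x(A^\delta)^*$. After reversing time, the principal matrix is $-A^\delta(T-t,x)^*$, which has all the properties just used, and the term of order zero is uniformly bounded. So $U_\delta(t,\tau)^*$ is uniformly bounded in $L^\infty$, and hence $U_\delta(t,\tau)$ is uniformly bounded in $L^1$. The Riesz--Thorin theorem and Duhamel's formula give \eqref{Lp} for $L^\delta$, uniformly in $\delta$ and $1\leq p\leq\infty$.

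Letting $\delta\to0$, we obtain \eqref{Lp} for $L$ and $u\in C_0^1(\Sigma_T)$. For $p<\infty$, Friedrichs' mollifier lemma extends it to all $u\in C([0,T];L^p)$ with $Lu\in L^1(0,T;L^p)$. With Gronwall's lemma this proves uniqueness.

For existence, let first $B=0$ and let the data be in $C_0^\infty$. The solutions $u_\delta$ for $L^\delta$ are supported in a fixed compact set, and $\p_xu_\delta$ is uniformly bounded by Lemma \ref{lem:weak} (ii). Hence
\[
L^\delta(u_\delta-u_{\delta'})=(A^{\delta'}-A^\delta)\p_xu_{\delta'}=O(\delta+\delta'),
\]
and $u_\delta$ converges uniformly to a solution of \eqref{CP}. General data are treated by density and general $B$ by iteration. This proves (iii). The construction also shows that the speed of propagation is at most $\sup|A|$.\qed

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Restrict $A$ to $|x|\leq X$ and extend it as in the Introduction. Cut off $B$ smoothly outside $|x|\leq X$. Theorem \ref{thm:L2} applies, with a speed of propagation independent of $X$. So for data in $C_0^\infty$ and $X$ large, the solution is supported in $|x|<X-1$ and solves the original problem.

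The proof of Lemma \ref{lem:weak} (ii) works in $L^2$ as well. With an iteration, it shows that $L-B'$ is well-posed in $H^1$ for every bounded Lipschitz $B'$. The function $w=\p_x^nu$ solves $Lw=(B-n\p_xA)w+f_n$, where $f_n$ involves only $\p_x^nf$ and derivatives of $u$ of order less than $n$. All coefficients are smooth near the support of $u$. By induction $u\in C([0,T];H^n)$ for all $n$, with norm bounded by a constant times $\|u^0\|_{H^n}+\int_0^T\|f\|_{H^n}dt$. The equation gives smoothness in $t$. Existence and uniqueness for arbitrary smooth data follow from the finite speed of propagation.
\end{proof}

\section{Proof of Theorems \ref{thm:G} and \ref{thm:QL}}

We use two elementary facts, whose proofs are recalled in the Appendix.

\begin{lemma}
\label{lem:gev}
Let $s>1$.
\begin{enumerate}
\item[\rm(i)] $\sum_{j=1}^n\big(j!\,(n+1-j)!\big)^{s-1}\leq C_s\,n!^{s-1}$ for all $n\geq1$.
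\item[\rm(ii)] Let $\Psi$ be of Gevrey class $s$ near a compact set ${\mathcal K}\subset\R^m$. There are $\ep_0,C>0$ such that, if $v:\R\to{\mathcal K}$ and $r>0$ satisfy $|\p^nv|\leq\ep_0r^nn!^s$ for $n\geq1$, then $|\p^n(\Psi\circ v)|\leq Cr^nn!^s$ for $n\geq0$.
\end{enumerate}
\end{lemma}

Here is the quantitative form of Theorem \ref{thm:G}.

\begin{proposition}
\label{pro:G}
Let $A$ be as in Proposition \ref{pro:approx}, let $1<s\leq1+\kappa$ and $a,b>0$. There is $C^*=C^*(s,a,b,C_*)$ with the following property. Let $\beta\geq C^*$, $\rho>0$, $r(t)=\rho e^{\beta t}$, and let $N_0\geq1$ be an integer with
\begin{equation}
\label{N0}
r(T)N_0^{s-1-\kappa}\leq b.
\end{equation}
Assume that for all $n\geq0$ and $0\leq t\leq T$,
\begin{equation}
\label{hyp}
\begin{aligned}
\|\p_x^{n+1}A(t)\|&\leq a\,r(t)^n(n+1)!^s,&\qquad \|\p_x^nB(t)\|&\leq a\,r(t)^nn!^s,\\
\|\p_x^nu^0\|&\leq E_0\rho^nn!^s,& \|\p_x^nf(t)\|&\leq E_1r(t)^nn!^s.
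\end{aligned}
\end{equation}
Then \eqref{CP} has a solution with
\[
\|\p_x^nu(t)\|\leq C^*(E_0+E_1/\beta)\,W_n(t),\qquad W_n(t)=e^{\beta N_0t}r(t)^nn!^s.
\]
It is the only solution with $\sup_{n,t}\|\p_x^nu(t)\|/W_n(t)<\infty$.
\end{proposition}
\begin{proof}
We treat the derivatives $\p_x^nu$ as independent unknowns $u_n$, and use for each of them its own approximation of $A$. Put $N_n=n+N_0$, so that $W_n'=\beta N_nW_n$. For a sequence ${\bf w}=(w_n)_{n\geq0}$ let
\[
H_n({\bf w})=\sum_{j=0}^n\binom nj\big((\p_x^jB)w_{n-j}-(\p_x^jA)w_{n+1-j}\big).
\]
If $u$ solves \eqref{CP}, then ${\bf u}=(\p_x^nu)_{n\geq0}$ solves
\begin{equation}
\label{sys}
L_{N_n}u_n=A_{N_n}u_{n+1}+H_n({\bf u})+\p_x^nf,\qquad u_n(0)=\p_x^nu^0.
\end{equation}

We first solve \eqref{sys}. Below $C$ depends only on $s,a,b,C_*$. Put
\[
\|w\|_n=\|w\|+\ep_n\|\p_xw\|,\qquad \ep_n=r(T)^{-1}(n+1)^{-s}.
\]
These norms are submultiplicative, and
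\begin{equation}
\label{norms}
\|w\|_{n+1}\leq\|w\|_n\leq2^s\|w\|_{n+1}.
\end{equation}
For $j\leq n$, the bounds in \eqref{hyp} on derivatives of order $j$ hold for $\|\cdot\|_n$ with an extra factor $2$.

Let $[{\bf w}]=\sup_{n,t}\|w_n(t)\|_n/W_n(t)$. We claim that
\begin{equation}
\label{rhs}
\|A_{N_n}w_{n+1}+H_n({\bf w})\|_n\leq CN_nW_n\,[{\bf w}].
\end{equation}
Take $[{\bf w}]=1$. By \eqref{N0} and \eqref{norms},
\[
\|(A_{N_n}-A)w_{n+1}\|_n\leq C(N_n^{-\kappa}+\ep_n)\,r(T)(n+1)^sW_n\leq CN_nW_n.
\]
The terms with $\p_x^jA$, $j\geq1$, contribute at most
\[
2ae^{\beta N_0t}r(t)^n\,n!\sum_{j=1}^n(n+1-j)\big(j!\,(n+1-j)!\big)^{s-1}\leq2aC_snW_n
\]
by Lemma \ref{lem:gev} (i). The terms with $B$ contribute at most $2a(n+1)W_n$. This proves \eqref{rhs}.

Given ${\bf w}$, solve \eqref{sys} with ${\bf w}$ in place of ${\bf u}$ on the right-hand side. For $\beta\geq2C$ we have
\[
\int_0^te^{CN_n(t-t')}N_nW_n(t')\,dt'\leq\frac{2}{\beta}\,W_n(t).
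\]
So Proposition \ref{pro:approx} and Lemma \ref{lem:weak} (ii) give
\begin{equation}
\label{contr}
[{\bf u}]\leq CE_0+C\beta^{-1}\big(E_1+[{\bf w}]\big).
\end{equation}
For $\beta$ large the affine map ${\bf w}\mapsto{\bf u}$ is therefore a contraction. Thus \eqref{sys} has exactly one solution with $[{\bf u}]<\infty$, and $[{\bf u}]\leq C(E_0+E_1/\beta)$. This already gives the uniqueness assertion.

It remains to show that $d_n=\p_xu_n-u_{n+1}$ vanishes. Leibniz' rule gives $\p_xH_n({\bf u})=H_{n+1}({\bf u})+H_n({\bf d})$. Differentiate the $n$-th equation of \eqref{sys} and subtract the next one. We get
\[
L_{N_n}d_n=A_{N_{n+1}}d_{n+1}+H_n({\bf d})-(\p_xA_{N_n})d_n,\qquad d_n(0)=0.
\]
The norms $\ep_n\|\cdot\|$ also satisfy \eqref{norms}, and $D=\sup_{n,t}\ep_n\|d_n(t)\|/W_n(t)$ is finite. The proof of \eqref{rhs} shows that the right-hand side above is at most $CN_nW_nD$ in the norm $\ep_n\|\cdot\|$. Arguing as for \eqref{contr}, now with Lemma \ref{lem:weak} (i), we obtain $D\leq CD/\beta$. Hence $D=0$ for $\beta$ large. So $u_n=\p_x^nu_0$, and $u=u_0$ solves \eqref{CP}.
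\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Choose $a,\rho,E_0,E_1$ so that \eqref{hyp} holds with $\rho$ in place of $r(t)$. If $s<1+\kappa$, take $b=1$, $\beta=C^*$, and then $N_0$ so large that \eqref{N0} holds. If $s=1+\kappa$, take $b=2\rho$, $\beta=C^*$, $N_0=1$ and $T'=\min(T,\beta^{-1}\log2)$. In both cases Proposition \ref{pro:G} gives a solution.

A solution of the homogeneous problem in $\cG^s_T$ belongs to the uniqueness class of Proposition \ref{pro:G} once $\rho$ is large enough, so it vanishes. When $s=1+\kappa$, we apply this on successive time intervals of a fixed length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QL}]
Fix an integer $\kappa\geq s-1$ and a compact neighbourhood ${\mathcal K}\subset\Omega$ of the closure of $u^0(\R)$. Choose $\ep>0$ such that the closed $\ep$-neighbourhood of $u^0(\R)$ lies in ${\mathcal K}$, and such that Lemma \ref{lem:gev} (ii) holds for $A$ and $F$ with $\ep_0=2\ep$. Choose $\rho$ so large that
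\[
\|\p^nu^0\|\leq\ep\rho^nn!^s\quad(n\geq1),\qquad \|\p^{n+1}u^0\|\leq C\rho^nn!^s\quad(n\geq0).
\]
Let $r(t)=\rho e^{\beta t}$ and $T=\beta^{-1}\log2$, with $\beta$ to be chosen.

Put $c_{0,n}=\|\p^nu^0\|+\ep(2\rho)^nn!^s$. Inductively, let $c_{j+1,n}$ be a bound for $\p_t^j\p_x^n\big(F(v)-A(v)\p_xu\big)$ which is valid whenever $v$ takes its values in ${\mathcal K}$ and the derivatives $\p_t^{j'}\p_x^{n'}$ of $u$ and $v$ with $j'\leq j$ are bounded by $c_{j',n'}$. These constants do not depend on $\beta$. Let ${\mathcal B}$ be the set of real $v\in C^\infty(\Sigma_T)$ with
\[
|\p_x^n(v-u^0)|\leq\ep\,r(t)^nn!^s,\qquad |\p_t^j\p_x^nv|\leq c_{j,n}\qquad(j,n\geq0).
\]
It is a nonempty, convex and compact subset of the Fr\'echet space $C^\infty(\Sigma_T)$.

For $v\in{\mathcal B}$ consider
\[
\p_tw+A(v)\p_xw=F(v)-A(v)\p_xu^0,\qquad w(0)=0.
\]
The matrix $A(v)$ satisfies the hypotheses of Proposition \ref{pro:approx} with $M_0$ independent of $v$ and $\beta$. By Lemma \ref{lem:gev} and $r\leq2\rho$, \eqref{hyp} holds with $E_0=0$ and with $a,E_1$ independent of $v$ and $\beta$. Also \eqref{N0} holds with $N_0=1$ and $b=2\rho$. So for $\beta$ large there is a unique solution in $\cG^s_T$, necessarily real, and
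\[
|\p_x^nw|\leq2C^*E_1\beta^{-1}r(t)^nn!^s\leq\ep\,r(t)^nn!^s.
\]

The function $u=u^0+w$ satisfies $\p_tu=F(v)-A(v)\p_xu$. By induction on $j$ it obeys the bounds $c_{j,n}$, so $u\in{\mathcal B}$. By uniqueness the map $v\mapsto u$ has a closed graph, hence it is continuous on the compact set ${\mathcal B}$. The Schauder--Tychonoff theorem gives a fixed point, which solves the problem.

Finally let $u$ and $\tilde u$ be two solutions as in the theorem. By the equation, all their derivatives are bounded. Multiply $A$ and $F$ by a Gevrey cutoff equal to $1$ near their ranges. The mean value formula and Lemma \ref{lem:gev} then show that $w=u-\tilde u$ solves $\p_tw+A(u)\p_xw=Bw$ with $B\in\cG^s_T$. So $w=0$ by Theorem \ref{thm:G}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:gev}}

For $1\leq j\leq(n+1)/2$ we have $j!\,(n+1-j)!/n!=j/\binom n{j-1}\leq j2^{1-j}$. The sum in (i) is symmetric under $j\mapsto n+1-j$, so (i) follows.

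By (i) and induction on $l$,
\[
\sum_{\substack{n_1+\dots+n_l=n\\ n_i\geq1}}(n_1!\cdots n_l!)^{s-1}\leq C_s^{l-1}(n-l+1)!^{s-1}\leq C_s^{l-1}(n!/l!)^{s-1}.
\]
On ${\mathcal K}$ we have $|d^l\Psi|\leq C^{l+1}l!^s$. For $n\geq1$, Fa\`a di Bruno's formula therefore gives
\[
|\p^n(\Psi\circ v)|\leq r^nn!^s\sum_{l=1}^nC^{l+1}C_s^{l-1}\ep_0^l.
\]
This proves (ii) with $\ep_0=1/(2CC_s)$.\qed

\subsection{Optimality}

Counterexamples of the following kind are known (\cite{Ta}, \cite{CM}). We include a short construction in our function spaces.

\begin{proposition}
Let $B=0$ and $f=0$.
\begin{enumerate}
\item[\rm(i)] There are a uniformly diagonalizable $2\times2$ matrix $A(t)\in C^{\ell,\alpha}([0,1])$ and $u^0\in\bigcap_{s>1+\kappa}\cG^s(\R)$ such that \eqref{CP} has no bounded solution on any $\Sigma_{T}$.
\item[\rm(ii)] The same holds for some uniformly diagonalizable $A(t)\in C^\infty([0,1])$ and some $u^0$ which is bounded with all its derivatives.
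\end{enumerate}
\end{proposition}
\begin{proof}
Let $N_n=2^{n^2}$. Put $\ep_n=N_n^{-\kappa}$ in case (i), $\ep_n=N_n^{-n}$ in case (ii), and $\xi_n=N_n/\ep_n$. Take $0\leq\chi\in C_0^\infty((1/2,1))$ with integral $1$. With the matrices \eqref{JA}, define on $[2^{-n-1},2^{-n}]$, $n\geq1$,
\[
A(t)=\ep_n\chi(2^nt)\,e^{\vartheta_nJ}A_0e^{-\vartheta_nJ},\qquad \vartheta_n(t)=N_n\int_0^t\chi(2^nt')\,dt',
\]
and put $A=0$ elsewhere. On the $n$-th interval $|\p_t^jA|\leq C_j\ep_nN_n^j$, which gives the stated regularity.

Let $V_n(t)$ be the fundamental matrix of $y'=-i\xi_nA(t)y$ with $V_n(0)=I$. On the $n$-th interval, $w=e^{-\vartheta_nJ}y$ satisfies $w'=-\vartheta_n'(J+iA_0)w$. Since $(J+iA_0)^2=(-3+i)I$, the traceless matrix $J+iA_0$ has an eigenvalue with negative real part. The angle $\vartheta_n$ increases by $2^{-n}N_n$, whereas
\[
\xi_n\int_0^{2^{-n-1}}|A|\,dt\leq C2^{-n}N_n\,\ep_{n+1}/\ep_n=o(2^{-n}N_n).
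\]
So there are unit vectors $y_n$ and $c>0$ with $|V_n(2^{-n})y_n|\geq\exp(c2^{-n}N_n)$ for large $n$. The function
\[
u^0(x)=\sum_n\exp(-3^{-n}N_n)\,e^{i\xi_nx}y_n
\]
has the required regularity in each case.

Suppose that $u$ is a bounded solution. The averages
\[
X^{-1}\int\chi(x/X)e^{-i\xi_nx}u(t,x)\,dx
\]
solve $y'=-i\xi_nAy+O(1/X)$, and their initial values tend to $\exp(-3^{-n}N_n)y_n$ as $X\to\infty$. Hence $\sup|u|\geq\exp\big((c2^{-n}-3^{-n})N_n\big)$ for all large $n$, which is impossible.
\end{proof}

\end{document}
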